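# CAUSTICS AND THE PROBABILITY OF BLOW-UP FOR THE STOCHASTIC NONLINEAR SCHRÖDINGER EQUATION

Claude

*Autonomous unpublished manuscript*

We determine how likely it is that a multiplicative noise, white in time and smooth in space, makes a solution of the supercritical nonlinear Schrödinger equation blow up before a small time $T$. The probability is at most $\exp(-(I_*+o(1))T^{-3})$, where $I_*$ is the least action needed to create a caustic. The exponent $3$ is exact for rapidly decreasing data as soon as the noise acts on long waves, and the constant is exact for a localized fluctuating trap. For every nonzero noise and every nowhere vanishing datum, $I_*$ is the exact rate for the explosion of the amplitude.

*AMS subject classifications.* Primary 35Q55, 60H15; secondary 35B44, 60F10.

*Key words and phrases.* Nonlinear Schrödinger equations, multiplicative noise, blow-up, large deviations, geometric optics, variance identity.

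**1. Introduction.** A wave which crosses a fluctuating medium is bent at random. If the medium is also self-focusing, this may trigger a collapse which would not have occurred otherwise. The usual model is the focusing nonlinear Schrödinger equation with a real potential which is white in time.

Following the simulations of [9], de Bouard and Debussche [8] showed that the phenomenon is general. If the nonlinearity is supercritical and the noise is nondegenerate, every nonzero, smooth and localized datum blows up before any time $T>0$ with positive probability. Their proof combines a control problem with a support theorem. It tells neither how large this probability is, nor how the noise is most likely to proceed.

The subject has since developed in several directions. Gautier [13] studied the blow-up time for vanishing noise. Barbu, Röckner and Zhang [2] showed that a nonconservative noise can prevent blow-up, and Millet and Roudenko [17] treated the energy-critical equation. Control by a potential in small time is studied in [3, 10]. The closest work is that of Fan and Wang [11], who bound the probability of blow-up before $T$ by $\exp(-cT^{-\beta})$, for some $\beta>0$, in dimension three. We know of no quantitative lower bound.

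Here we find the order of this probability for smooth noises. Let $\tau^*$ be the blow-up time. If the noise acts on long waves and the datum is rapidly decreasing, then
$$\mathbb P(\tau^*\le T)=\exp\big(-T^{-3+o(1)}\big),\qquad T\to0 .$$
The exponent depends neither on the dimension, nor on the power, nor on the size of the datum. Moreover, for every smooth noise,
$$\limsup_{T\to0}T^3\log\mathbb P(\tau^*\le T)\le-I_*\le-\frac{\Gamma(1/4)^8}{6144\,\pi^2\,\nu},$$
where $\nu$ is the largest variance of the curvature of the noise. For a localized fluctuating trap, a variant of the model of [12], and a datum supported in the trap, the limit exists and both inequalities are equalities. The nondegeneracy assumption of [8] is not used: the noise may be band-limited and, for compactly supported data, one Brownian motion can suffice.

The mechanism is optical. To bring rays together within a time $T$, the noise has to imprint a phase whose curvature is of order $1/T$. A Brownian motion does this with probability $\exp(-cT^{-3})$. For the rays alone, this law and the elliptic constant above go back to Kulkarny and White [16]. The task is to relate it to the singularities of the nonlinear equation.

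We first prove that the solution stays bounded as long as the rays form no caustic. This combines the gauge transformation of [1] with weakly nonlinear geometric optics, as in [4]. Conversely, we prove that a focused wave blows up with probability at least one half. Quadratic phases are a classical tool for the deterministic equation [4, 5], and we use the pseudo-conformal form [14] of the variance identity [15]. Geometric optics breaks down long before the focus, so this step cannot be perturbative. Instead, we absorb the fluctuations due to the noise into the supercritical term of the identity.

Some questions are left open. We do not prove that $T^3\log\mathbb P(\tau^*\le T)$ has a limit for a general noise. In that generality we obtain the exact constant only for the event that the amplitude exceeds a large threshold. The lower bound for blow-up does not cover the critical power. Our noises and data are also smoother than those of [11], whose result is therefore not contained in ours.

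The framework is set in Section 2. Rays are studied in Section 3 and focused waves in Section 4. The main results are stated and proved in Section 5. Two technical proofs are postponed to Section 6.

**2. Notation.** Throughout, $d\le3$ and $\sigma>2/d$, with $\sigma<2$ if $d=3$. We set $\gamma=\sigma d-2>0$. The norm of $L^2(\mathbb R^d)$ is $\|\cdot\|$, and $C_b^k$ is the space of functions with bounded continuous derivatives up to order $k$. For $j=1,2$, $\Sigma^j$ is the space of $v\in H^j$ such that $|x|^jv\in L^2$.

Let $(\beta_k)$ be independent real Brownian motions for a filtration $(\mathcal F_t)$, and $(e_k)$ an orthonormal basis of $L^2(\mathbb R^d;\mathbb R)$. Let $\phi$ be a nonzero Hilbert–Schmidt operator from this space into $H^7(\mathbb R^d;\mathbb R)$. The process
$$W(t)=\sum_k\beta_k(t)\,\phi e_k$$
has continuous paths in $H^7$. This space embeds into $C_b^5$, with Hölder continuous fifth derivatives. We denote by $\mathcal H$ the range of $\phi$, with the norm $\|\psi\|_{\mathcal H}=\min\{\|g\|:\phi g=\psi\}$, and we set
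$$f_\phi=\sum_k|\nabla\phi e_k|^2\in L^\infty,\qquad \nu=\sup_{x\in\mathbb R^d,\,|e|=1}\sum_k\big(\partial_e^2\phi e_k(x)\big)^2\in(0,\infty).$$
By the Cauchy–Schwarz inequality,
$$|\partial_e^2\psi(x)|\le\sqrt\nu\,\|\psi\|_{\mathcal H},\qquad \psi\in\mathcal H,\ |e|=1.\tag{2.1}$$

We consider the Stratonovich equation
$$i\,du+(\Delta u+|u|^{2\sigma}u)\,dt=u\circ dW,\qquad u(0)=u_0,\tag{2.2}$$
with a deterministic datum. It is the equation of [8], up to complex conjugation and the change of $W$ into $-W$. We recall two results, with our signs.

THEOREM 2.1 ([7]). *There is a Strichartz admissible pair $(r,p)$ with the following property. For $u_0\in H^1$, there exist a stopping time $\tau^*>0$ and a unique solution of (2.2) with paths in $C([0,\tau];H^1)\cap L^r(0,\tau;W^{1,p})$ for all $\tau<\tau^*$. If $\tau^*<\infty$, then $\limsup_{t\nearrow\tau^*}\|u(t)\|_{H^1}=\infty$.*

Along the solution, let
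$$V=\|xu\|^2,\quad G=\operatorname{Im}\int\bar u\,x\cdot\nabla u\,dx,\quad P=\frac1{2\sigma+2}\int|u|^{2\sigma+2}dx,\quad H=\frac12\|\nabla u\|^2-P .$$

PROPOSITION 2.2 ([8], Propositions 3.1 and 3.2). *Let $u_0\in\Sigma^1$. Before $\tau^*$, the solution stays in $\Sigma^1$, its mass $M=\|u\|^2$ is constant, and*
$$\begin{aligned}dV&=4G\,dt,\\ dG&=(4H-2\gamma P)\,dt-\sum_k\Big(\int|u|^2x\cdot\nabla\phi e_k\,dx\Big)d\beta_k,\\ dH&=\frac12\Big(\int|u|^2f_\phi\,dx\Big)dt-\sum_k\Big(\int\operatorname{Im}(\bar u\nabla u)\cdot\nabla\phi e_k\,dx\Big)d\beta_k .\end{aligned}$$

Finally, let $g$ solve $g''=-g^3$, $g(0)=1$, $g'(0)=0$. Its first positive zero is
$$\kappa=\sqrt2\int_0^1\frac{dz}{\sqrt{1-z^4}}=\frac{\Gamma(1/4)^2}{4\sqrt\pi},\qquad\text{and we set}\qquad c_*=\frac{\kappa^4}{24}=\frac{\Gamma(1/4)^8}{6144\,\pi^2}\approx0.492 .$$

**3. Rays and caustics.** We use the rescaled time $\theta=t/T$. Let $\mathcal W(\theta_0)$ be the Banach space of continuous paths $w:[0,\theta_0]\to H^7(\mathbb R^d;\mathbb R)$ with $w(0)=0$. The *ray* $X_\theta(y)$ associated with $w$ and issued from $y$ is defined by the system with Hamiltonian $|\xi-\nabla w|^2$:
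$$X'=2(\xi-\nabla w(\theta,X)),\qquad \xi'=2\nabla^2w(\theta,X)(\xi-\nabla w(\theta,X)),\qquad X_0=y,\quad\xi_0=0.\tag{3.1}$$
We say that $w$ *has a caustic* if $\det DX_\theta(y)=0$ for some $\theta\le\theta_0$ and some $y$. We set $\delta(w)=\inf_{\theta,y}\det DX_\theta(y)$.

LEMMA 3.1. *The function $\delta$ is continuous on $\mathcal W(\theta_0)$, and $DX_\theta(y)$ tends to the identity as $|y|\to\infty$, uniformly in $\theta$.*

*If $w$ has no caustic, then $\delta(w)>0$ and there is a real function $s$, called the phase of $w$, such that $\nabla s\in C([0,\theta_0];C_b^3)$, $X$ is the flow of $2\nabla s$, and*
$$s(\theta)+\int_0^\theta|\nabla s|^2\,d\theta'+w(\theta)=0.\tag{3.2}$$
*The norm of $\nabla s$ is bounded in terms of $\theta_0$, of an upper bound for the norm of $w$, and of a lower bound for $\delta(w)$.*

The proof is given in Section 6.1.

A *control* is a path $h(\theta)=\int_0^\theta\dot h$ with $\dot h\in L^2(0,\theta_0;\mathcal H)$. Its *action* is
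$$I(h)=\frac12\int_0^{\theta_0}\|\dot h\|_{\mathcal H}^2\,d\theta.$$
For a control, (3.1) reduces to Newton's equation
$$X''=-2\nabla\dot h(\theta,X),\qquad X_0=y,\quad X_0'=0.\tag{3.3}$$
The constant which governs our results is
$$I_*=\inf\{I(h):h\text{ is a control on }[0,1]\text{ which has a caustic}\}.$$

PROPOSITION 3.2. *A control on $[0,\theta_0]$ which has a caustic satisfies $I(h)\ge c_*/(\nu\theta_0^3)$. Moreover, $c_*/\nu\le I_*<\infty$.*

PROOF. We first minimize $\int_0^1f'^2\big/(\int_0^1f^4)^{1/2}$ over the nonzero $f\in H^1(0,1)$ with $f(1)=0$. By compactness there is a nonnegative minimizer. It solves $f''=-cf^3$, $f'(0)=0$, for some $c>0$, so it is a multiple of $f(\theta)=g(\kappa\theta)$. This function satisfies $\int f'^2=\kappa^2\int f^4$ and $f'^2=\kappa^2(1-f^4)/2$, whence
$$\int_0^1g(\kappa\theta)^4\,d\theta=\frac13.\tag{3.4}$$
The minimum is thus $\kappa^2/\sqrt3$. By scaling, the minimum on $[0,\theta_1]$ is $\kappa^2/(3\theta_1^3)^{1/2}$.

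Suppose that $\eta(\theta)=DX_\theta(y)e$ vanishes at $\theta_1\le\theta_0$, for some unit vector $e$. We have $\eta''=-2\nabla^2\dot h(\theta,X)\eta$ and $\eta'(0)=0$. Integration by parts and (2.1) give
$$\int_0^{\theta_1}|\eta'|^2\le2\sqrt\nu\int_0^{\theta_1}\|\dot h\|_{\mathcal H}|\eta|^2\le(8\nu I(h))^{1/2}\Big(\int_0^{\theta_1}|\eta|^4\Big)^{1/2}.$$
Taking $f=|\eta|$ above, we obtain $8\nu I(h)\ge\kappa^4/(3\theta_1^3)$. This is the lower bound.

To see that $I_*<\infty$, we use Jacobi's criterion. If $h$ has no caustic on $[0,1]$, then along each ray the matrix $L=(DX)'(DX)^{-1}$ is symmetric, vanishes at $\theta=0$, and solves $L'+L^2=-2\nabla^2\dot h$. Hence, whenever $\eta(1)=0$,
$$\int_0^1\big(|\eta'|^2-2\eta\cdot\nabla^2\dot h(\theta,X)\eta\big)d\theta=\int_0^1|\eta'-L\eta|^2d\theta\ge0 .$$
Since $\phi\ne0$, there are $\psi\in\mathcal H$, a point $y$ and a unit vector $e$ with $\partial_e^2\psi(y)=1$. Take $\dot h=\varepsilon^{-1}\psi\,\mathbb 1_{[0,\varepsilon]}$ and $\eta=(1-\theta)e$. The ray from $y$ moves by $O(\varepsilon)$ during $[0,\varepsilon]$, so the left-hand side tends to $-1$ as $\varepsilon\to0$. Therefore $h$ has a caustic for small $\varepsilon$. □

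The next result says that the wave follows the rays until they form a caustic. Its proof is given in Section 6.2.

PROPOSITION 3.3. *Let $u_0\in H^2$, $\theta_0>0$ and $K\ge1$. There are $C,\bar T>0$ such that the following holds almost surely. Let $T\le\bar T$, and let $w\in\mathcal W(\theta_0)$ be any path without caustic whose phase satisfies*
$$\sup_\theta\|\nabla^2s\|_{C_b^2}\le K,\qquad\sup_\theta\|\nabla s\|_{L^\infty}\le KT^{-1/4}.\tag{3.5}$$
*Set $B(t)=W(t)-T^{-1}w(t/T)$, and assume that*
$$\sup_{t\le\theta_0T}\|B(t)\|_{H^7}\le T^{1/4}.\tag{3.6}$$
*Then $\tau^*>\theta_0T$ and, on $[0,\theta_0T]$,*
$$u=e^{i\Phi}a,\qquad\Phi(t)=T^{-1}s(t/T)-B(t),\qquad\|a(t)\|_{H^2}\le C.\tag{3.7}$$
*Moreover, for every Lipschitz function $\chi\ge0$ with $\chi u_0\in L^2$,*
$$\Big|\,\|(\chi\circ X_{\theta_0}^{-1})\,u(\theta_0T)\|-\|\chi u_0\|\,\Big|\le CT\,\|\nabla\chi\|_{L^\infty}.\tag{3.8}$$

**4. Blow-up for focused waves.** We now show that a wave whose rays converge to one point blows up, provided the focal time is short. Its energy need not be negative; in the application it is positive and of order $T^{-2}$.

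THEOREM 4.1. *Let $u_0\in\Sigma^1$, $u_0\ne0$, and $K\ge1$. There is $\bar\ell>0$ with the following property. Let $t_0\ge0$ and $0<\ell\le\bar\ell$. Let $\Omega_0\in\mathcal F_{t_0}$ be an event on which $\tau^*>t_0$ and*
$$\|xu(t_0)\|\le K,\qquad\|(x-2i\ell\nabla)u(t_0)\|\le K\ell.\tag{4.1}$$
*Then*
$$\mathbb P(\Omega_0\cap\{\tau^*\le t_0+\ell\})\ge\tfrac12\mathbb P(\Omega_0).$$

PROOF. Set $t_1=t_0+\ell$, $\lambda=t_1-t$, $J=x-2i\lambda\nabla$ and $\mu=M\|f_\phi\|_{L^\infty}$. On $\Omega_0$, for $t_0\le t\le t_1$ and $t<\tau^*$, define
$$Y=V+4\lambda G+8\lambda^2H=\|Ju\|^2-8\lambda^2P,\qquad D(t)=\int_{t_0}^t\lambda P\,dt'.$$
The constants $c,C$ below depend only on $K,M,\mu,\sigma,d$.

*Step 1. Absorption of the noise.* Since $\operatorname{Re}(\bar uJu)=x|u|^2+2\lambda\operatorname{Im}(\bar u\nabla u)$, Proposition 2.2 gives
$$Y(t)+8\gamma D(t)=Y(t_0)+4\int_{t_0}^t\lambda^2\int|u|^2f_\phi\,dx\,dt'+N(t),\tag{4.2}$$
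where
$$N(t)=-4\sum_k\int_{t_0}^t\lambda\int\operatorname{Re}(\bar uJu)\cdot\nabla\phi e_k\,dx\,d\beta_k .$$
By the Cauchy–Schwarz inequality,
$$d\langle N\rangle\le16\mu\lambda^2\|Ju\|^2dt\le16\mu\ell^2(Y_++8\ell\lambda P)\,dt.\tag{4.3}$$

Stop the process $\exp(\ell^{-2}N-\ell^{-4}\langle N\rangle/2)$ when $\|u\|_{H^1}$ reaches $n$. This gives a nonnegative supermartingale starting from $1$. We apply the maximal inequality and let $n\to\infty$. We obtain an event $\Omega_1\subset\Omega_0$, with $\mathbb P(\Omega_1)\ge(1-e^{-1})\mathbb P(\Omega_0)$, on which
$$N(t)\le\ell^2+\frac{\langle N\rangle(t)}{2\ell^2}\qquad\text{for all }t_0\le t\le t_1,\ t<\tau^*.\tag{4.4}$$
It suffices to show that $\tau^*\le t_1$ almost surely on $\Omega_1$. We argue by contradiction and fix an outcome in $\Omega_1$ with $\tau^*>t_1$.

Take $\ell$ so small that $8\mu\ell\le1/2$ and $64\mu\ell\le4\gamma$. The second term on the right of (4.2) is then at most $\ell^2$. Combining (4.1)–(4.4), we find
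$$Y(t)+4\gamma D(t)\le(K^2+2)\ell^2+\tfrac12\sup_{[t_0,t_1]}Y_+ .$$
The supremum is finite, so $Y+4\gamma D\le2(K^2+2)\ell^2$ on $[t_0,t_1]$. Since $Y(t_1)=V(t_1)\ge0$, this yields
$$D(t_1)\le C\ell^2,\qquad\|Ju\|^2\le C\ell^2+8\lambda^2P.\tag{4.5}$$

*Step 2. The wave concentrates.* We have $V>0$ and $V'=4G$. Also $V+2\lambda G=\operatorname{Re}\int x\bar u\cdot Ju\,dx$. Therefore
$$\frac d{dt}\frac{V^{1/2}}\lambda=\frac{V+2\lambda G}{\lambda^2V^{1/2}}\le\frac{\|Ju\|}{\lambda^2}\le\frac{C\ell}{\lambda^2}+\frac{(8P)^{1/2}}\lambda .$$
By the Cauchy–Schwarz inequality and (4.5),
$$\int_{t_0}^t\frac{P^{1/2}}\lambda\,dt'\le D(t_1)^{1/2}\Big(\int_{t_0}^t\lambda^{-3}dt'\Big)^{1/2}\le\frac{C\ell}{\lambda(t)} .$$
Integrating, we get $V^{1/2}\le K\lambda/\ell+C\ell$. In particular, taking $\ell\le1$, we have $V\le C\ell^2$ on $[t_1-\ell^2,t_1]$.

*Step 3. Conclusion.* At least half of the mass lies in the ball of radius $(2V/M)^{1/2}$. By Hölder's inequality, $P\ge cV^{-\sigma d/2}$. Step 2 then gives
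$$D(t_1)\ge c\,\ell^{-\sigma d}\int_0^{\ell^2}\lambda\,d\lambda=\frac c2\,\ell^{2-\gamma}.$$
Since $\gamma>0$, this contradicts (4.5) when $\ell$ is small. □

**5. The probability of blow-up in small time.**

5.1. *Main results.* We say that the noise *acts on long waves* if there are $r>0$, $n\ge0$ and $c>0$ with the following property. Every real Schwartz function $\psi$ whose Fourier transform is supported in $\{|\xi|\le r\}$ belongs to $\mathcal H$, and
$$\|\psi\|_{\mathcal H}\le c\,\|(1+|x|)^n\psi\|.\tag{5.1}$$

THEOREM 5.1. *Under the assumptions of Section 2, let $u_0\in\Sigma^2$, $u_0\ne0$.*

(i) *We have*
$$\limsup_{T\to0}T^3\log\mathbb P(\tau^*\le T)\le-I_*\le-\frac{c_*}\nu .$$

(ii) *If the noise acts on long waves and $|x|^Nu_0\in L^2$ for every $N$, then*
$$\mathbb P(\tau^*\le T)=\exp\big(-T^{-3+o(1)}\big)\qquad\text{as }T\to0.$$

(iii) *Assume that $u_0$ is supported in a ball centered at the origin, and that some $q\in\mathcal H$ equals $|x|^2$ on this ball. Then there are $c,C>0$ such that, for small $T$,*
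$$\exp(-CT^{-3})\le\mathbb P(\tau^*\le T)\le\exp(-cT^{-3}).$$
*If in addition $\nu\|q\|_{\mathcal H}^2=4$, then*
$$\lim_{T\to0}T^3\log\mathbb P(\tau^*\le T)=-I_*=-\frac{\Gamma(1/4)^8}{6144\,\pi^2\,\nu}.$$

In simulations, blow-up is often detected by a threshold on the amplitude. For this criterion the constant $I_*$ is exact, however degenerate the noise. Let
$$E_{T,\Lambda}=\{\tau^*\le T\}\cup\Big\{\tau^*>T,\ \sup_{t\le T}\|u(t)\|_{L^\infty}>\Lambda\Big\}.$$

THEOREM 5.2. *Under the assumptions of Section 2, let $u_0\in H^2$ vanish nowhere. Then*
$$\lim_{\Lambda\to\infty}\liminf_{T\to0}T^3\log\mathbb P(E_{T,\Lambda})=\lim_{\Lambda\to\infty}\limsup_{T\to0}T^3\log\mathbb P(E_{T,\Lambda})=-I_* .$$

REMARK 5.3. Let $\phi v=(1+|x|^2)^{-1}(k*v)$, where $k$ is a real Schwartz function with $\int k\ne0$. This noise acts on long waves, with $n=2$. Indeed, multiplication by $1+|x|^2$ does not enlarge the support of a Fourier transform, and $\hat k$ is bounded away from zero near the origin. If $k$ is a Gaussian, the noise is nondegenerate in the sense of [8]. If $\hat k$ has compact support, then $\ker\phi^*$ is infinite dimensional.

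REMARK 5.4. The last assumption in (iii) holds for the localized trap $W=q\,\beta_0$, where $q\in C_0^\infty$ equals $|x|^2$ on the ball and the eigenvalues of $\nabla^2q$ lie in $[-2,2]$.

Such a $q$ exists for any radius $\rho$. Take $q=|x|^2\zeta(\varepsilon\log(|x|/\rho))$, where $\zeta$ is smooth, nonincreasing, equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$, concave on $(-\infty,1/2]$, and $\zeta(1/2)<1$. The radial and tangential eigenvalues are $2\zeta+3\varepsilon\zeta'+\varepsilon^2\zeta''$ and $2\zeta+\varepsilon\zeta'$. They lie in $[-2,2]$ for small $\varepsilon$.

5.2. *The upper bound.* We prove that, for $u_0\in H^2$ and $0<I'<I_*$, there is $\Lambda$ such that
$$\limsup_{T\to0}T^3\log\mathbb P(E_{T,\Lambda})\le-I'.\tag{5.2}$$

The random path $w_T(\theta)=TW(T\theta)$ has the law of $T^{3/2}W$ in $\mathcal W(1)$. By Schilder's theorem for Gaussian measures ([6], Chapter 12), the sets $\{I\le I'\}$ are compact in $\mathcal W(1)$ and, for every closed set $F$,
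$$\limsup_{T\to0}T^3\log\mathbb P(w_T\in F)\le-\inf_FI .$$
Here $I=\infty$ on paths which are not controls.

No element of $\{I\le I'\}$ has a caustic. By Lemma 3.1 and compactness, this set is contained in an open set
$$\mathcal O=\{w:\|w\|_{\mathcal W(1)}<K_1,\ \delta(w)>\delta_1\},\qquad\delta_1>0.$$
The phases of all elements of $\mathcal O$ satisfy (3.5), for $T\le1$, with one constant $K$.

If $w_T\in\mathcal O$, we apply Proposition 3.3 with $w=w_T$, so that $B=0$. For small $T$ it gives $\tau^*>T$ and $\|u\|_{L^\infty}=\|a\|_{L^\infty}\le\Lambda$ on $[0,T]$, with $\Lambda$ independent of $T$. Hence $E_{T,\Lambda}\subset\{w_T\notin\mathcal O\}$ up to a null set, and (5.2) follows.

5.3. *The cost of a lens.* Let $h$ be a control on $[0,\theta_0]$, and let $\Omega_{h,T}\in\mathcal F_{\theta_0T}$ be the event (3.6) with $w=h$. The shift $t\mapsto T^{-1}h(t/T)$ has action $T^{-3}I(h)$, and the ball in (3.6) is symmetric. The Cameron–Martin formula and Jensen's inequality therefore give
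$$\mathbb P(\Omega_{h,T})\ge e^{-I(h)/T^3}\,\mathbb P\Big(\sup_{t\le\theta_0T}\|W(t)\|_{H^7}\le T^{1/4}\Big)\ge\frac12e^{-I(h)/T^3}.\tag{5.3}$$
By Doob's inequality, the last bound holds for $T$ small, independently of $h$.

Let $\theta_1>\theta_0$. If the control is switched off at $\theta_0$, the ray from $y$ arrives at time $\theta_1$ at the point
$$Z(y)=X_{\theta_0}(y)+(\theta_1-\theta_0)X'_{\theta_0}(y).$$

PROPOSITION 5.5. *Let $u_0\in\Sigma^2$, $u_0\ne0$, $0<\theta_0<\theta_1$ and $K\ge1$. There is $\bar T>0$ with the following property. Let $T\le\bar T$, and let $h$ be a control on $[0,\theta_0]$ without caustic whose phase satisfies (3.5). If*
$$\|X_{\theta_0}u_0\|\le K,\qquad\|Zu_0\|\le KT,\tag{5.4}$$
*then*
$$\mathbb P(\tau^*\le\theta_1T)\ge\tfrac14\exp(-I(h)/T^3).$$

PROOF. Set $t_0=\theta_0T$ and $\ell=(\theta_1-\theta_0)T$. On $\Omega_{h,T}$, Proposition 3.3 applies. Since $X$ is the flow of $2\nabla s$,
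$$Z\circ X_{\theta_0}^{-1}(x)=x+2(\theta_1-\theta_0)\nabla s(\theta_0,x).$$
By (3.5), $X_{\theta_0}$ and $Z$ have Lipschitz constants depending only on $K,\theta_0,\theta_1$ and $d$. We use (3.8) with $\chi=|X_{\theta_0}|$ and with $\chi=|Z|$, and obtain
$$\|xu(t_0)\|\le C,\qquad\|(Z\circ X_{\theta_0}^{-1})\,u(t_0)\|\le CT .$$
On the other hand, (3.7) gives, at time $t_0$,
$$(x-2i\ell\nabla)u=e^{i\Phi}\big((Z\circ X_{\theta_0}^{-1})\,a-2\ell\,a\nabla B-2i\ell\nabla a\big).$$
The norm of this function is at most $C\ell$. Thus (4.1) holds on $\Omega_{h,T}$, with a constant independent of $T$ and $h$. We conclude by Theorem 4.1 and (5.3). □

5.4. *Proof of Theorem* 5.1. Part (i) follows from (5.2) and Proposition 3.2. It also gives the upper bounds in (ii) and (iii).

*Lower bound in* (iii). Let $h(\theta)=\varepsilon\theta q$ on $[0,1]$, and $\omega=2\sqrt\varepsilon$. We fix $\varepsilon$ so small that $\omega<\pi/2$ and $I(h)<c_*/\nu$. By Proposition 3.2, $h$ has no caustic. By (3.3), the rays issued from the ball are $X_\theta(y)=y\cos\omega\theta$. With
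$$\theta_0=1,\qquad\theta_1=1+\omega^{-1}\cot\omega,\tag{5.5}$$
we have $Z=0$ on the ball, hence $Zu_0=0$. Proposition 5.5, applied with $T/\theta_1$ in place of $T$, gives
$$\liminf_{T\to0}T^3\log\mathbb P(\tau^*\le T)\ge-\theta_1^3I(h).\tag{5.6}$$

Assume now that $\nu\|q\|_{\mathcal H}^2=4$. Let $f(\theta)=g(\kappa\theta)$ and $0<\theta_0<1$, and take the control
$$\dot h=\tfrac14\kappa^2f^2q\qquad\text{on }[0,\theta_0].$$
By (3.4),
$$I(h)<\frac{\kappa^4\|q\|_{\mathcal H}^2}{96}=\frac{c_*}\nu ,$$
so $h$ has no caustic. On the ball, (3.3) reads $X''=-\kappa^2f^2X$. Its solution $X_\theta(y)=f(\theta)y$ stays in the ball. Hence $Zu_0=0$ for
$$\theta_1=\theta_0+\frac{f(\theta_0)}{|f'(\theta_0)|},$$
and (5.6) holds again. As $\theta_0\to1$ we have $\theta_1\to1$. The lower limit is therefore at least $-c_*/\nu$. Together with (i), this proves (iii).

*Lower bound in* (ii). Fix an integer $N\ge4$. Let $\zeta$ be a real Schwartz function with $\zeta(0)=1$ whose Fourier transform is supported in $\{|\xi|\le r\}$. Let $q$ be the product of $\zeta$ with the Taylor polynomial of order $N+1$ of $|x|^2/\zeta$ at the origin. The Fourier transform of $q$ is supported in the same ball, so $q\in\mathcal H$. Moreover, for all $x$,
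$$|\nabla q(x)|\le C|x|,\qquad|\nabla q(x)-2x|\le C|x|^{N+1}.$$

Take $h(\theta)=\varepsilon\theta q$ on $[0,1]$, with $\varepsilon$ small as above and $\theta_0,\theta_1$ given by (5.5). By Gronwall's lemma, $|X_\theta(y)|\le C|y|$. Consequently,
$$X''+\omega^2X=O(|y|^{N+1}).$$
Comparing $X$ with $y\cos\omega\theta$, we deduce that $|Z(y)|\le C|y|^{N+1}$ for all $y$.

We now enlarge this lens. Let
$$R=T^{-1/N},\qquad h_R(\theta,x)=R^2h(\theta,x/R).$$
By (5.1), $h_R$ is a control and $I(h_R)\le CR^{4+2n+d}$. Its rays are $RX_\theta(y/R)$, so it has no caustic, and its phase is $R^2s(\theta,x/R)$. Since $1\le R\le T^{-1/4}$, (3.5) holds with a constant independent of $T$. The first bound in (5.4) holds too, and the second follows from
$$\|RZ(\cdot/R)\,u_0\|\le CR^{-N}\big\||x|^{N+1}u_0\big\|\le CT .$$
Proposition 5.5 yields, for small $T$,
$$\mathbb P(\tau^*\le T)\ge\tfrac14\exp\big(-C_N\,T^{-3-(4+2n+d)/N}\big).$$
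Since $N$ is arbitrary, (ii) is proved. □

5.5. *Proof of Theorem* 5.2. The events $E_{T,\Lambda}$ decrease with $\Lambda$, so the upper bound follows from (5.2).

For the lower bound, fix $\Lambda>0$ and a control $h$ on $[0,1]$ which has a caustic. By Lemma 3.1, the zeros of $\det DX_\theta(y)$ form a compact set. Let $(\theta_*,y_*)$ be a zero with $\theta_*$ minimal. Since $u_0(y_*)\ne0$, we may choose $0<\theta_0<\theta_*$ such that
$$|u_0(y)|^2>4\Lambda^2\det DX_{\theta_0}(y)$$
at $y=y_*$. By continuity, this inequality holds on a neighborhood of $y_*$.

Let $\chi\ge0$ be a nonzero Lipschitz function with compact support in this neighborhood. A change of variables shows that
$$\|\chi u_0\|>2\Lambda\|\chi\circ X_{\theta_0}^{-1}\|.$$
The restriction of $h$ to $[0,\theta_0]$ has no caustic. On the corresponding event $\Omega_{h,T}$, for small $T$, (3.8) gives
$$\|(\chi\circ X_{\theta_0}^{-1})\,u(\theta_0T)\|>\Lambda\|\chi\circ X_{\theta_0}^{-1}\| .$$
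Hence $\|u(\theta_0T)\|_{L^\infty}>\Lambda$, and $\Omega_{h,T}\subset E_{T,\Lambda}$ up to a null set. By (5.3),
$$\liminf_{T\to0}T^3\log\mathbb P(E_{T,\Lambda})\ge-I(h).$$
It remains to take the infimum of the action over $h$. □

**6. Proofs of technical results.**

6.1. *Proof of Lemma* 3.1. Since $\nabla w$ and $\nabla^2w$ are bounded, Gronwall's lemma bounds $\xi$ and $X-y$ uniformly in $(\theta,y)$. For bounded $\xi$, the vector field in (3.1) has three bounded derivatives, the last being Hölder continuous. Differentiating the system, we see that $X-y$ and $\xi$ belong to $C([0,\theta_0];C_b^3)$, with bounds depending only on $\theta_0$ and on the norm of $w$. The same estimates, applied to differences, show that $DX$ depends continuously on $w$ in the uniform norm. Thus $\delta$ is continuous.

The range of $w$ is compact in $H^7$. So the derivatives of $w$ up to order five tend to zero at infinity, uniformly in $\theta$. Since $X-y$ is bounded, the linearized system shows that $DX_\theta(y)$ tends to the identity as $|y|\to\infty$, uniformly in $\theta$.

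Suppose that there is no caustic. Then $\det DX$ is positive and tends to $1$ at infinity, so $\delta(w)>0$. Each $X_\theta$ is a proper local diffeomorphism of $\mathbb R^d$, hence a diffeomorphism. The derivatives of its inverse up to order three are bounded in terms of those of $X_\theta$ and of $\delta(w)^{-1}$.

By the method of characteristics, the formula
$$\varphi(\theta,X_\theta(y))=\int_0^\theta\big(\xi\cdot X'-|\xi-\nabla w(\theta',X)|^2\big)\,d\theta'$$
defines a classical solution of
$$\partial_\theta\varphi+|\nabla\varphi-\nabla w|^2=0,\qquad\varphi(0)=0,$$
and $\nabla\varphi(\theta,X_\theta)=\xi_\theta$. The function $s=\varphi-w$ satisfies (3.2) and the stated bound. Finally, $X'=2\nabla s(\theta,X)$ by (3.1). □

6.2. *Proof of Proposition* 3.3. We write $F(a)=|a|^{2\sigma}a$.

*Step 1. An amplitude equation.* Let $\Phi$ and $Q$ be real, with $\nabla\Phi\in C([0,t_0];C_b^3)$ and $Q\in C([0,t_0];C_b^2)$. Consider
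$$i\partial_ta+\Delta a+i(2\nabla\Phi\cdot\nabla+\Delta\Phi)a-Qa+F(a)=0,\qquad a(0)=u_0.\tag{6.1}$$
We claim the following. If
$$\int_0^{t_0}\big(\|\nabla^2\Phi\|_{C_b^2}+\|Q\|_{C_b^2}\big)\,dt\le K'\tag{6.2}$$
and $t_0$ is small in terms of $K'$ and $\|u_0\|_{H^2}$, then (6.1) has a unique solution in $L^\infty(0,t_0;H^2)\cap C([0,t_0];L^2)$. Moreover, $\|a\|_{H^2}\le C(K')\|u_0\|_{H^2}$.

The operator $2\nabla\Phi\cdot\nabla+\Delta\Phi$ is skew-symmetric. Its commutators with derivatives of order at most two are bounded from $H^2$ to $L^2$ by $C\|\nabla^2\Phi\|_{C_b^2}$. Note that the size of $\nabla\Phi$ itself does not appear.

Since $\sigma>1/2$, the function $F$ is of class $C^2$. The inequality $\|\nabla a\|_{L^4}^2\le C\|a\|_{L^\infty}\|a\|_{H^2}$ and the embedding $H^2\subset L^\infty$ give $\|F(a)\|_{H^2}\le C\|a\|_{H^2}^{2\sigma+1}$. We thus have the a priori estimate
$$\frac d{dt}\|a\|_{H^2}\le C\big(\|\nabla^2\Phi\|_{C_b^2}+\|Q\|_{C_b^2}+\|a\|_{H^2}^{2\sigma}\big)\|a\|_{H^2}.$$
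It holds for the approximations obtained by projecting (6.1) on the frequencies $|\xi|\le n$, uniformly in $n$. A continuity argument gives the claimed bound for these approximations.

The function $F$ is Lipschitz on bounded subsets of $\mathbb C$. The $L^2$ energy estimate for differences therefore shows that the approximations form a Cauchy sequence in $C([0,t_0];L^2)$. It also gives uniqueness, on any interval of existence. This proves the claim.

*Step 2. Identification with the stochastic solution.* For $\Phi=-W$ and $Q=|\nabla W|^2$, equation (6.1) is
$$i\partial_tv+(\nabla-i\nabla W)^2v+F(v)=0.\tag{6.3}$$
By Step 1, applied path by path, it has a unique maximal $H^2$ solution on some interval $[0,\tau_2)$. The construction is measurable and nonanticipating. Hence $v$ is adapted and $\tau_2$ is a stopping time.

By Itô's product rule, $e^{-iW}v$ solves (2.2) on $[0,\tau_2)$; this is the transformation of [1]. Its paths are continuous in $H^1$ and locally bounded in $H^2$, so they belong to the class of Theorem 2.1. By uniqueness, almost surely,
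$$\tau_2\le\tau^*\qquad\text{and}\qquad u=e^{-iW}v\quad\text{on }[0,\tau_2).$$
The rest of the proof is deterministic, and takes place outside this one null set.

*Step 3. Removal of the phase.* Let $t_0=\theta_0T$ and
$$S(t)=T^{-1}s(t/T),\qquad\Psi(t)=-\int_0^t|\nabla S|^2dt' .$$
By (3.2), the function $\Phi=S-B$ equals $\Psi-W$. A direct computation shows that $v=e^{i\Psi}a$ solves (6.3) if and only if $a$ solves (6.1) with this $\Phi$ and with
$$Q=\partial_t\Psi+|\nabla\Phi|^2=|\nabla B|^2-2\nabla S\cdot\nabla B .$$
By (3.5) and (3.6),
$$\|\nabla^2\Phi\|_{C_b^2}+\|Q\|_{C_b^2}\le CK/T.$$
So (6.2) holds with a constant independent of $T$. For small $T$, Step 1 provides $a$ on $[0,t_0]$, with a uniform bound in $H^2$.

Multiplication by $e^{i\Psi}$ preserves $H^2$. Thus (6.3) has an $H^2$ solution on the closed interval $[0,t_0]$, which can be continued beyond $t_0$. Step 2 gives $\tau^*>t_0$ and (3.7).

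*Step 4. Transport of the mass.* Equation (6.1) implies
$$\partial_t|a|^2+2\operatorname{div}\big(\operatorname{Im}(\bar a\nabla a)+|a|^2\nabla\Phi\big)=0 .$$
Assume first that $\chi$ is bounded, and set $\chi_t=\chi\circ X_{t/T}^{-1}$. Then
$$\partial_t\chi_t+2\nabla S\cdot\nabla\chi_t=0,$$
and $\|\nabla\chi_t\|_{L^\infty}\le C\|\nabla\chi\|_{L^\infty}$ by (3.5). The terms containing $\nabla S$ cancel, and we are left with
$$\frac d{dt}\|\chi_ta\|^2=4\int\chi_t\nabla\chi_t\cdot\big(\operatorname{Im}(\bar a\nabla a)-|a|^2\nabla B\big)\,dx .$$
By (3.6) and (3.7), the right-hand side is bounded in absolute value by $C\|\nabla\chi\|_{L^\infty}\|\chi_ta\|$. Integration over $[0,t_0]$ gives (3.8). For unbounded $\chi$, we apply this to $\min(\chi,n)$ and let $n\to\infty$. □
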